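\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lem}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{quest}{\bf Question}

\newcommand\ord{\mathrm{ord}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\q{\mathfrak{q}}
\newcommand\T{\mathsf{T}}

\begin{document}

\title[Progressions in product sets modulo a prime]
{Long arithmetic progressions in product sets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if $B$ consists of $n$ elements of a field of characteristic $p$, then every arithmetic progression in the product set $B.B$ has length $O(n^{1+6\sqrt{\log n/\log p}}\log n)$. This gives the optimal order $n\log n$ when $\log p\geq \log^3 n$, and the bound $n^{1+o(1)}$ when $n=p^{o(1)}$. Zhelezov conjectured that the latter bound persists in $\F_p$ up to $n=c\sqrt p$. We disprove this: for every $N<p$ the interval $\{1,\dots,N\}$ lies in the product set of at most $(Np)^{1/4}p^{o(1)}$ residues. Thus progressions of length $n^{2-o(1)}$ occur with $n=o(\sqrt p)$. We also prove that they require $n\geq p^{1/2-o(1)}$.
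\end{abstract}

\maketitle

\section{Introduction}

The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how much additive and multiplicative structure one set can have at the same time. Zhelezov \cite{Z1} introduced a variant in which one looks for long arithmetic progressions inside a \emph{product set} $B.B=\{bb' \mid b,b'\in B\}$. For a set $B$ of $n$ natural numbers he bounded their length by $O(n\log^2 n/\log\log n)$, and he gave an example of length $\Omega(n\log n)$. He later obtained the bound $O(n\log n)$ in \cite{Z2} and an asymptotically sharp bound in \cite{Z3}. For complex numbers he proved $O(n^{3/2})$ in \cite{Z1}, and $O_\epsilon(n^{1+\epsilon})$ under GRH in \cite{Z2}.

These arguments rest on factorization into primes, which is not available in a finite field. For $B\subset\F_p$, it is noted in \cite{Z1} that a theorem of Grosu \cite{G} gives $O(n^{3/2})$ in the range $n=O(\log\log\log p)$. Conjecture 1 of \cite{Z1} asserts that the bound $n^{1+o(1)}$ holds for all $n<c\sqrt p$, where $c>0$ is an absolute constant.

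Our first result extends the main theorem of \cite{Z1}, in its sharp order of magnitude, from the natural numbers to all fields of large characteristic. We put $p=\infty$ in characteristic zero.

\begin{thm}\label{thm:main}
Let $B$ be a set of $n\geq2$ elements of a field of characteristic $p$. Then every arithmetic progression in $B.B$ has length
$$
O\Big(n^{1+6\sqrt{\log n/\log p}}\,\log n\Big),
$$
with an absolute implied constant.
\end{thm}

If $\log p\geq\log^3n$, and in particular in characteristic zero, this is $O(n\log n)$. The example of \cite{Z1}, reduced modulo $p$, shows that this order is best possible. Theorem \ref{thm:main} also proves the conjectured bound for all $n=p^{o(1)}$. The full conjecture, however, is false.

\begin{thm}\label{thm:lower}
Let $\epsilon>0$. For every prime $p$ and every positive integer $N<p$ there is a set $B\subset\F_p$ such that
$$
\{1,2,\dots,N\}\subset B.B \qquad\text{and}\qquad |B|=O_\epsilon\big((Np)^{1/4}p^{\epsilon}\big).
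$$
\end{thm}

So for $n\leq\sqrt p$ the product set of $n$ residues can contain a progression of length $n^4/p^{1+o(1)}$. The conjecture therefore fails by a power of $n$ at $n=\lfloor p^\beta\rfloor$, for each fixed $\beta\in(1/3,1/2)$ and all large primes $p$.

The exponent $4-1/\beta$ of this construction tends to the trivial exponent $2$ as $\beta\to1/2$. In the fourth section we show that the true exponent is less than $2$ for every $\beta<1/2$.

\section{Notation}

We use the following conventions.
\begin{enumerate}
\item $X\ll Y$, $Y\gg X$, $X=O(Y)$ and $Y=\Omega(X)$ all mean that $|X|\leq CY$ for a constant $C$. Subscripts indicate what $C$ may depend on.
\item $[N]=\{1,\dots,N\}$. An arithmetic progression of length $N$ in a field is a set of $N$ distinct elements of the form $\{d(r+j)\mid j\in[N]\}$ with $d\neq0$.
\item $\ord_\ell$ and $\ord_\q$ are the valuations at a rational prime $\ell$ and at a prime ideal $\q$, and $\mathrm N\q$ is the norm of $\q$.
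\item Non-zero numbers $z_1,\dots,z_m$ are \emph{multiplicatively independent} if $\prod z_i^{e_i}=1$ with $e_i\in\Z$ forces all $e_i=0$.
\end{enumerate}

\section{Main Results}

Let $\{d(r+j)\mid j\in[N]\}$ be a progression in $B.B$, where $|B|=n$. For $S\subset[N]$ we form, as in \cite{Z1}, a bipartite graph $G_S$ on two copies of $B$. For each $j\in S$ we choose one pair $(x,y)$ with $xy=d(r+j)$ and join it by an edge labelled $j$. The graph has $2n$ vertices and $|S|$ edges. If a cycle carries the labels $i_1,j_1,\dots,i_h,j_h$ in this order, then multiplying its vertices in two ways gives
\begin{equation}\label{eq:cycle}
(r+i_1)\cdots(r+i_h)=(r+j_1)\cdots(r+j_h).
\end{equation}

We will choose a large $S$ for which there are no short relations of this kind, beginning in characteristic zero. The next lemma is a count of prime ideal factors in the style of Chebyshev and Cassels \cite{C}. It uses Erd\H{o}s's device of singling out, for each prime, the term most divisible by it, which was applied to the present problem in \cite{Z2}. What matters for us is that the bound is uniform in $\theta$.

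\begin{lem}\label{lem:rank}
Let $N$ exceed an absolute constant, and let $\theta$ be an algebraic number of degree $D\leq\sqrt N$. Then there is $S\subset[N]$ with $|S|\gg N/\log N$ such that the numbers $\theta+j$, $j\in S$, are non-zero and multiplicatively independent.
\end{lem}

\begin{proof}
Let $\theta_1,\dots,\theta_D$ be the conjugates of $\theta$. Let $J$ be the set of $j\in[N]$ with $|\theta_\nu+j|\geq1$ for all $\nu$, so that $|J|\geq N-2D$. Below, $\q$ runs over the prime ideals of $\Q(\theta)$ with $\ord_\q\theta\geq0$. For $j\in J$ put
$$
w_\q(j)=\frac1D\,\ord_\q(\theta+j)\log \mathrm N\q\geq0,
\qquad c_j=\sum_\q w_\q(j).
$$
At the remaining prime ideals $\theta+j$ has the same negative valuation as $\theta$. Taking norms, we get
$$
c_j=\Delta+\frac1D\sum_{\nu}\log|\theta_\nu+j|
$$
with $\Delta\geq0$ independent of $j$. Let $R_\nu=\max_{j\in[N]}|\theta_\nu+j|\geq(N-1)/2$ and $H=\Delta+D^{-1}\sum_\nu\log R_\nu$. Then
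\begin{equation}\label{eq:H}
c_j\leq H,\qquad H\geq\log N-1 .
\end{equation}
For fixed $\nu$, the $t$th smallest of the numbers $|\theta_\nu+j|$, $j\in J$, is at least $t/3$. For the corresponding $j$ we have $R_\nu/|\theta_\nu+j|\leq1+3N/t\leq4N/t$. Since $\sum_{t\leq N}\log(4N/t)\leq3N$, it follows that
\begin{equation}\label{eq:masslower}
\sum_{j\in J}c_j\geq(N-2D)H-3N.
\end{equation}

For each $\q$ choose $i(\q)\in J$ at which $w_\q$ is largest, and define a $J\times J$ matrix $W$ by
$$
W_{ij}=\sum_{\q:\ i(\q)=i}w_\q(j).
$$
Its $j$th column is the image of $\theta+j$ under a fixed homomorphism $\Q(\theta)^*\to\mathbb R^J$. Linearly independent columns thus give multiplicatively independent numbers, and it suffices to bound the rank of $W$ from below. The entries of $W$ are non-negative and its column sums are $c_j\leq H$, so every eigenvalue has modulus at most $H$. The number of non-zero eigenvalues, counted with multiplicity, is at most the rank. Hence
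\begin{equation}\label{eq:trace}
\operatorname{rank}W\geq\frac{\tr W}{H},
\qquad\text{where}\quad \tr W=\sum_\q w_\q(i(\q)).
\end{equation}

Suppose that $\q$ lies over $\ell$ and has local degree $D_\q$, and write $i=i(\q)$. For $j\in J\setminus\{i\}$ the choice of $i$ gives $\ord_\q(\theta+j)\leq\ord_\q(j-i)$. Therefore
$$
\sum_{j\neq i}w_\q(j)\leq\frac{D_\q}{D}\,\ord_\ell\big((i-1)!\,(N-i)!\big)\log\ell
\leq\frac{D_\q}{D}\cdot\frac{N\log\ell}{\ell-1}.
$$
By Mertens' theorem there is $C_0>0$ with $\sum_{\ell\leq x}\log\ell/(\ell-1)\leq\log x+C_0$ for $x\geq1$. Put $Q=e^{C_0+5}$. For $\ell\leq N/Q$ we use the last display together with $\sum_{\q\mid\ell}D_\q\leq D$. For $\ell>N/Q$ at most $Q$ indices $j\neq i$ are congruent to $i$ modulo $\ell$, so $\sum_{j\neq i}w_\q(j)\leq Qw_\q(i)$. Altogether,
$$
\sum_{j\in J}c_j\leq N(\log N-5)+(Q+1)\tr W.
$$
Combining this with \eqref{eq:H}, \eqref{eq:masslower} and \eqref{eq:trace}, we obtain
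$$
(Q+1)\operatorname{rank}W\geq N-2D-\frac{N(\log N-2)}{H}
\geq\frac{N}{\log N-1}-2\sqrt N,
$$
which proves the lemma.
\end{proof}

To pass to characteristic $p$ we lift only the short relations \eqref{eq:cycle}, rather than the whole set $B$. Lifting such relations by resultants is an idea of Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS1,BGKS2}.

\begin{lem}\label{lem:lift}
Let $N$ be large, let $2\leq k\leq\sqrt N$, and let $r$ belong to a field $F$ of characteristic $p>N^{4k^2}$. Then there is $S\subset[N]$ with $|S|\gg N/\log N$ such that \eqref{eq:cycle} has no solution in $2h$ distinct elements of $S$ with $1\leq h\leq k$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of polynomials
$$
P(X)=\prod_{t=1}^h(X+i_t)-\prod_{t=1}^h(X+j_t)\in\Z[X],\qquad 1\leq h\leq k,
$$
which are formed from $2h$ distinct elements of $[N]$ and vanish at $r$. If $\mathcal P$ is empty, take $S=[N]$. Each $P\in\mathcal P$ is non-zero, and the sum $\|P\|_1$ of the absolute values of its coefficients is at most $2(N+1)^k\leq N^{2k}<p$. In particular, the content of $P$ is non-zero in $F$, and $P$ is not constant.

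Fix $P_0\in\mathcal P$. It has a primitive irreducible factor $f\in\Z[X]$ with $f(r)=0$. Let $\theta$ be a complex root of $f$. The Mahler measure $\mathrm M$ satisfies $\mathrm M(f)\leq \mathrm M(P_0)\leq\|P_0\|_1$, so for every $P\in\mathcal P$
$$
|\operatorname{Res}(f,P)|\leq \mathrm M(f)^{\deg P}\,\|P\|_1^{\deg f}\leq N^{4k^2}<p.
$$
The resultant lies in the ideal $(f,P)$ of $\Z[X]$, so it vanishes in $F$. By the last inequality it vanishes in $\Z$. Thus $P(\theta)=0$ for all $P\in\mathcal P$, and the set $S$ given by Lemma \ref{lem:rank} for $\theta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\beta=\log n/\log p$. As $N\leq n^2$, we may assume that $n$ is large, $N\geq n$ and $\beta<1/36$. Let
$$
k=\Big\lfloor\min\Big(\log n,\ \frac1{3\sqrt\beta}\Big)\Big\rfloor,
$$
where $1/0=\infty$. Then $2\leq k\leq\sqrt N$ and $N^{4k^2}\leq n^{8k^2}<p$. With $S$ as in Lemma \ref{lem:lift}, the graph $G_S$ has no cycle of length at most $2k$.

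A graph on $v$ vertices with this property has at most $v^{1+1/k}+v$ edges. Otherwise it would have a subgraph of minimum degree greater than $v^{1/k}+1$, in which a ball of radius $k$ would contain more than $v$ vertices. Hence
$$
\frac N{\log N}\ll|S|\ll n^{1+1/k}\leq n\max\big(e^2,\ n^{6\sqrt\beta}\big),
$$
and the theorem follows because $\log N\leq2\log n$.
\end{proof}

We turn to the construction for Theorem \ref{thm:lower}. An integer $2\times2$ matrix $M$ of determinant $p$ has rank one modulo $p$. Its bilinear form $a^\T Mb$ therefore factors in $\F_p$, although it is irreducible over $\Q$ and its values may have large prime divisors. We show that a few such forms represent a small multiple of every $z\leq N$. Replacing $z$ by a multiple which factors in another way resembles the descent step of index calculus algorithms, see e.g.\ \cite{J}.

If $N\leq p^{1/3+\epsilon}$ we can take $B=[N]$, so assume that $N>p^{1/3+\epsilon}$ and that $p$ is large in terms of $\epsilon$. Until the end of this section, $X\lesssim Y$ means that $X\ll_\eta p^\eta Y$ for every $\eta>0$. Put
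$$
U=N^{3/8}p^{-1/8},\qquad V=(Np)^{1/8},\qquad R=(p/N)^{1/2},\qquad L=\log p .
$$
Then
\begin{equation}\label{eq:param}
1\leq U\leq V,\qquad UV=\sqrt N,\qquad U^2R=V^2=(Np)^{1/4}\leq Np^{-3\epsilon/4}.
\end{equation}
Let $\mathcal U$ and $\mathcal V$ be the sets of vectors in $\Z^2$ whose coordinates have absolute value at most $2LU$ and $2LV$ respectively. Let $\mathcal M$ be the set of integer $2\times2$ matrices of determinant $p$ whose entries have absolute value at most $8L^2\sqrt p$.

There are $\lesssim p$ choices for the diagonal of $M\in\mathcal M$. The diagonal determines $M_{12}M_{21}=M_{11}M_{22}-p$, which is non-zero because $p$ is prime and the entries are smaller than $p$ in absolute value. The divisor bound now gives
\begin{equation}\label{eq:M}
|\mathcal M|\lesssim p.
\end{equation}
We say that $M$ \emph{captures} an integer $z$ if $a^\T Mb=zm$ for some $a\in\mathcal U$, $b\in\mathcal V$ and some integer $m\in[R,2R]$.

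Fix an integer $z\in(N/2,N]$. Consider triples of integers $\tau=(w,u,v)$ such that
\begin{equation}\label{eq:triple}
w=zm,\quad m\in[R,2R]\cap\Z,\qquad u,v\in[w],\qquad uv\equiv-p\pmod w .
\end{equation}
Here $\frac12\sqrt{Np}\leq w\leq2\sqrt{Np}$. Since $z,m<p$, we have $p\nmid w$. So $u$ and $v$ are coprime to $w$, each determines the other, and there are $\varphi(w)$ triples for each $w$. The total number of triples is $O(R\sqrt{Np})=O(p)$.

\begin{lem}\label{lem:first}
There is a set $\mathcal T$ of $\gtrsim p$ triples \eqref{eq:triple} with the following property. To each $\tau=(w,u,v)\in\mathcal T$ one can assign a matrix $M=M_\tau\in\mathcal M$ and vectors $a\in\mathcal U$, $b\in\mathcal V$, $a^*,b^*\in\Z^2$ such that $\det(a,a^*)=\det(b,b^*)=1$ and
\begin{equation}\label{eq:wuv}
a^\T Mb=w,\qquad (a^*)^\T Mb=u,\qquad a^\T Mb^*=v.
\end{equation}
\end{lem}

\begin{proof}
Fix $w$. For $x\in[w]$ and $Y\in\{U,V\}$ define a linear map of determinant one by
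$$
\psi_{x,Y}(\xi_1,\xi_2)=\big(Y(\xi_1+x\xi_2/w),\ \xi_2/Y\big).
$$
Call $x$ \emph{$Y$-bad} if the lattice $\psi_{x,Y}(\Z^2)$ has a non-zero vector of Euclidean length less than $1/L$. As $Y\geq1$, such a vector has $\xi_2\neq0$, and after a change of sign
$$
1\leq\xi_2\leq \frac YL,\qquad \Big|\frac xw+\frac{\xi_1}{\xi_2}\Big|<\frac1{LY\xi_2}.
$$
For a given $\xi_2$ this confines $x/w$ modulo $1$ to $\xi_2$ arcs of total length $2/(LY)$, which leaves at most $2w/(LY)+\xi_2$ values of $x$. So at most $(2w+Y^2)/L^2\leq3w/L^2$ values of $x$ are $Y$-bad.

Let $\mathcal T$ consist of the triples in which $u$ is not $U$-bad and $v$ is not $V$-bad. Since $\varphi(w)\gg w/\log\log p$, at least $\varphi(w)/2$ triples remain for each $w$. There are at least $R/2$ values of $w$, so $|\mathcal T|\gtrsim p$.

For $(w,u,v)\in\mathcal T$ consider the integer matrix
$$
M_0=\begin{pmatrix}w&v\\ u&(uv+p)/w\end{pmatrix},\qquad \det M_0=p.
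$$
If $\xi,\zeta\in\Z^2$, $s=\psi_{u,U}(\xi)$ and $t=\psi_{v,V}(\zeta)$, then
$$
\xi^\T M_0\zeta
=w\Big(\xi_1+\frac{u\xi_2}w\Big)\Big(\zeta_1+\frac{v\zeta_2}w\Big)+\frac pw\xi_2\zeta_2
=\frac w{\sqrt N}\,s_1t_1+\frac{p\sqrt N}w\,s_2t_2 .
$$
Both coefficients on the right are at most $2\sqrt p$, so $|\xi^\T M_0\zeta|\leq2\sqrt p\,|s|\,|t|$.

In a reduced basis of a plane lattice of covolume one, the product of the two lengths is at most $2/\sqrt3$. Each of our two lattices therefore has a positively oriented basis of vectors of length at most $2L$. Let $E_1,E_2\in \mathrm{SL}_2(\Z)$ have as columns the preimages of these bases under $\psi_{u,U}$ and $\psi_{v,V}$. Then $M=E_1^\T M_0E_2$ belongs to $\mathcal M$.

Let $a,a^*$ be the columns of $E_1^{-1}$ and $b,b^*$ those of $E_2^{-1}$, so that \eqref{eq:wuv} holds. The entries of $a$ are the coordinates of $\psi_{u,U}(1,0)=(U,0)$ in the reduced basis. By Cramer's rule they have absolute value at most $2LU$. Thus $a\in\mathcal U$, and likewise $b\in\mathcal V$.
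\end{proof}

\begin{lem}\label{lem:second}
Every integer $z\in(N/2,N]$ is captured by $\gtrsim p$ matrices of $\mathcal M$, uniformly in $z$.
\end{lem}

\begin{proof}
Each $M_\tau$ captures $z$. By the Cauchy--Schwarz inequality it is enough to show that $M_\tau=M_{\tau'}$ for $\lesssim p$ pairs $\tau,\tau'\in\mathcal T$.

Take such a pair, with common matrix $M$, and mark the data of $\tau'$ by dashes. Observe that $\tau'$ is determined by $M,a',b'$. Indeed, the vectors completing $a'$ and $b'$ to bases of determinant one are unique up to adding multiples of $a'$ and $b'$. So \eqref{eq:wuv} determines $w'$, and then $u'$ and $v'$ modulo $w'$.

Write
$$
a'=ia+ka^*,\qquad b'=jb+lb^*
$$
with integer coefficients. Then $k=\det(a,a')$ and $l=\det(b,b')$, whence $|k|\leq8L^2U^2$ and $|l|\leq8L^2V^2$. By \eqref{eq:param}, both bounds are less than $z$. Put
\begin{equation}\label{eq:gh}
g=(a')^\T Mb=iw+ku,\qquad h=a^\T Mb'=jw+lv.
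\end{equation}
The determinant of the product $(a,a')^\T M\,(b,b')$ is
\begin{equation}\label{eq:det}
ww'-gh=pkl.
\end{equation}

If $k=0$, then $a'=\pm a$ because $a'$ is primitive, and so $w'=\pm(jw+lv)$. Now $z$ divides $w$ and $w'$ and is coprime to $v$. Hence $z\mid l$, which forces $l=0$. In the same way $l=0$ implies $k=0$. In this case $a'=\pm a$ and $b'=\pm b$, which accounts for $O(|\mathcal T|)=O(p)$ pairs.

Suppose that $kl\neq0$, and fix $w,w',k,l$. By \eqref{eq:det} the product $gh$ is a given integer of size $p^{O(1)}$, and it is non-zero as $p\nmid ww'$. There are thus $\lesssim1$ choices for $(g,h)$. The congruence $ku\equiv g\pmod w$ leaves at most $\gcd(k,w)$ choices for $u$, and so for $\tau$. After that \eqref{eq:gh} determines $i$ and $j$, hence $a'$ and $b'$, and hence $\tau'$. Finally,
$$
\sum_{0<|k|\leq8L^2U^2}\gcd(k,w)\leq\sum_{e\mid w}e\cdot\frac{16L^2U^2}e\lesssim U^2,
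$$
and there are $\lesssim R^2V^2$ choices for $(w,w',l)$. The number of pairs is therefore $\lesssim R^2U^2V^2=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:M} and Lemma \ref{lem:second}, there is $\rho\gtrsim1$ such that each $z\in(N/2,N]$ is captured by at least $\rho|\mathcal M|$ matrices. Choose $\lceil\rho^{-1}\log p\rceil\lesssim1$ matrices from $\mathcal M$ uniformly and independently. A given $z$ is captured by none of them with probability at most $1/p$. Since $N<p$, some choice captures every $z\in(N/2,N]$.

Each chosen matrix is singular modulo $p$, so it is congruent to $\lambda\mu^\T$ for some column vectors $\lambda,\mu\in\F_p^2$. Let $B$ be the union, over the chosen matrices, of the set $\{\mu^\T b\mid b\in\mathcal V\}$ and the set
$$
\Big\{\frac{a^\T\lambda}{2^em}\ \Big|\ a\in\mathcal U,\ \ m\in[R,2R]\cap\Z,\ \ e\in[0,\log_2N]\cap\Z\Big\}.
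$$
Then $|B|\lesssim V^2+U^2R=2(Np)^{1/4}$. Given $z_0\in[N]$, take $e\geq0$ with $2^ez_0\in(N/2,N]$. For one of the chosen matrices and suitable $a,b,m$,
$$
2^ez_0m=a^\T Mb\equiv(a^\T\lambda)(\mu^\T b)\pmod p,
$$
and so $z_0\in B.B$.
\end{proof}

\section{The case of large sets}

\begin{thm}\label{thm:large}
Let $0<\gamma\leq1$, and let $B\subset\F_p$ have size $n$, where $n^{2+\gamma}\leq p$. Then every arithmetic progression in $B.B$ has length $O_\gamma(n^{2-\gamma^2/100})$.
\end{thm}

By Theorem \ref{thm:lower}, the exponent cannot be lowered below $2-\gamma$. When $N$ is close to $n^2$, the graph $G_S$ has many complete bipartite subgraphs. Each of them gives an integer matrix which has rank at most one modulo $p$ and rank at least two over $\Q$. We will show that there are too few such matrices.

Let $\{d(r+j)\mid j\in[N]\}\subset B.B$ and put $K=p/N\geq n^\gamma$. By Dirichlet's approximation theorem there are integers $q$ and $a$ with
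$$
1\leq q\leq\sqrt K,\qquad |a|\leq p/\sqrt K=N\sqrt K,\qquad a\equiv qr\pmod p.
$$
Call an $s\times s$ integer matrix \emph{admissible} if its entries have the form $a+qj$ with $j\in[N]$ and it has rank at most one modulo $p$.

The \emph{height} of a $t$-dimensional subspace of $\Q^s$ is the largest absolute value of its Pl\"ucker coordinates, scaled to be coprime integers. By a theorem of Schmidt \cite{S}, there are $O_s(H^s)$ such subspaces of height at most $H$. (For $t=s$ this is trivial.)

\begin{lem}\label{lem:matrices}
Let $N\geq2$ and $2\leq t\leq s$. The number of admissible matrices of rank $t$ over $\Q$ which have a prescribed non-singular $t\times t$ submatrix in a prescribed position is
$$
O_s\big((NK^{3/2-t})^s\log N\big).
$$
\end{lem}

\begin{proof}
Let $Z$ be such a matrix, and consider any of its $t\times t$ minors. Subtracting the first row from the others shows that the minor equals $q^{t-1}\Delta$, where $\Delta$ is an integer with $|\Delta|\leq2\,t!\,N^t\sqrt K$. As $Z$ has rank at most one modulo $p$, the minor is divisible by $p^{t-1}$. Since $p\nmid q$, so is $\Delta$. Thus the largest absolute value of a minor, divided by the greatest common divisor of all the minors, is at most
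$$
H=2\,t!\,NK^{3/2-t}\ll_s N.
$$

Since $Z$ has rank $t$, the matrix of its $t\times t$ minors equals $gP_1P_2^\T$. Here $P_1$ and $P_2$ are the primitive Pl\"ucker vectors of the column space and the row space of $Z$, and $|g|$ is the greatest common divisor of the minors. The heights of these two spaces therefore have product at most $H$. By Schmidt's theorem and a dyadic decomposition, there are $O_s(H^s\log N)$ such pairs of spaces.

Finally, the two spaces and the prescribed submatrix determine $Z$. The row space extends the rows of the submatrix uniquely to $t$ full rows of $Z$, and the column space then determines each column from its entries in these rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $s=\lceil16/\gamma\rceil$, so that $s\geq16$, $K^s\geq n^{16}$ and $4/s^2>\gamma^2/100$. Suppose that $n$ is large in terms of $s$ and that $N\geq n^{2-4/s^2}$. Take $S$ from Lemma \ref{lem:rank} with $\theta=a/q$. The graph $G_S$ has $\delta n^2$ edges, where
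\begin{equation}\label{eq:delta}
\delta\gg\frac N{n^2\log n}\geq\frac{n^{-4/s^2}}{\log n}.
\end{equation}

Let $\Sigma$ be the number of tuples $(x_1,\dots,x_s;y_1,\dots,y_s)$ of distinct vertices, with the $x_i$ in the first class and the $y_k$ in the second, such that all the pairs $x_iy_k$ are edges. We bound $\Sigma$ from below by the argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. By convexity, an $s$-tuple of distinct vertices in the first class has on average $\gg_s\delta^sn$ common neighbours. This tends to infinity by \eqref{eq:delta}, so a second use of convexity gives
$$
\Sigma\gg_s\delta^{s^2}n^{2s}.
$$

To each tuple attach the matrix $Z$ whose $(i,k)$ entry is $a+qj$, where $j$ is the label of the edge $x_iy_k$. This entry is congruent to $qd^{-1}x_iy_k$ modulo $p$, so $Z$ is admissible. A label determines its edge, so $Z$ determines the tuple. The numbers $\theta+j$, $j\in S$, are multiplicatively independent, so no $2\times2$ minor of $Z$ vanishes and $Z$ has rank $t\geq2$. A $t\times t$ submatrix is determined by $2t$ vertices. Lemma \ref{lem:matrices} and $K^s\geq n^{16}$ now give
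$$
\Sigma\ll_s\sum_{t=2}^sn^{2t}(NK^{3/2-t})^s\log n
\ll_s n^4N^sK^{-s/2}\log n\leq n^{-4}N^s\log n .
$$
Comparing the two bounds and using $N\ll\delta n^2\log n$, we find that
$$
\delta^{s^2-s}\ll_s n^{-4}(\log n)^{s+1}.
$$
But \eqref{eq:delta} gives $\delta^{s^2-s}\gg_s n^{-4+4/s}(\log n)^{-s^2}$, a contradiction for large $n$.
\end{proof}

\section{Discussion}

Let $\Lambda(n,p)$ be the greatest length of a progression in the product set of $n$ elements of $\F_p$. For $0<\beta\leq1/2$ put
$$
\kappa(\beta)=\limsup_{p\to\infty}\frac{\log\Lambda(\lfloor p^\beta\rfloor,p)}{\beta\log p}.
$$
The conjecture of \cite{Z1} predicts that $\kappa(\beta)=1$ for $\beta<1/2$, with a jump to $2$ at $\beta=1/2$. Our three theorems give
$$
\max\Big(1,\ 4-\frac1\beta\Big)\leq\kappa(\beta)\leq
\min\Big(1+6\sqrt\beta,\ 2-\frac{\min(1,\,1/\beta-2)^2}{100}\Big).
$$
So $\kappa(\beta)\to1$ as $\beta\to0$, we have $1<\kappa(\beta)<2$ for $1/3<\beta<1/2$, and $\kappa(\beta)\to2$ as $\beta\to1/2$. We have not determined $\kappa(\beta)$ for any $\beta<1/2$. In particular, the bound $n^{1+o(1)}$ breaks down somewhere between $n=p^{o(1)}$ and $n=p^{1/3+o(1)}$, and we do not know where.

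\begin{quest}
Is it true that $\Lambda(n,p)=n^{o(1)}\max(n,\,n^4/p)$ for all $n\leq\sqrt p$?
\end{quest}

\noindent\textbf{Remark.}
It is important in Theorem \ref{thm:lower} that $B.B$ may be larger than the progression. Garaev and Konyagin \cite{GK} proved that a progression in $\F_p^*$ of length less than $cp$ is never \emph{equal} to a product of two sets with at least two elements each, unless it is symmetric about $0$ or has the form $\{-2r,r,4r\}$.

\end{document}
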